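\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ke}{\kappa\epsilon}
\newcommand{\ak}{\alpha\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\rf}[1]{[{\bf #1}]}
\newcommand{\no}[1]{\par\medskip\noindent(#1)\ }
\newcommand{\Prf}{\par{\it Proof. }}
\newcommand{\qed}{\hfill$\square$\par}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of Fujita's classification\\ of polarized threefolds by Kodaira energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof of Fujita's classification \rf{F} of smooth polarized threefolds of Kodaira energy less than $-1/2$.

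Let $X$ be a complex projective variety with terminal singularities and canonical divisor $K$, and let $A$ be an ample line bundle. The Kodaira energy and the adjoint Kodaira dimension are
$$\ke(X,A)=-\inf\{t\in\QQ\mid \kappa(K+tA)\ge0\},\qquad \ak(X,A)=\kappa\bigl(K-\ke(X,A)A\bigr).$$
For smooth threefolds, the range $\ke\le-1$ belongs to classical adjunction theory (cf.\ \rf{BS}). To go further, Fujita passes to the second reduction, lists ten candidates for its nef value, and examines an extremal contraction for each. The hardest cases need Riemann--Roch computations on a partial resolution and a separate study of several rational maps. Parts of the result can now be obtained by cutting with a surface in $|A|$. For contractions, see \rf{Me}, \rf{An} and especially \rf{AT}, where the surface comes from the relative freeness theorem of \rf{AW}. For Fano threefolds, see \rf{CF}, \rf{S} and the good divisor theorems of \rf{Al}, \rf{Am}.

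We borrow the idea of cutting with a surface, but use none of these theorems. The new point is Lemma (1.4): if $-K\equiv\tau A$ with $\tau>1$, then no effective nef Weil divisor has a fixed component. Its proof compares two coefficients of one Hilbert polynomial, and works over any base. It quickly gives the freeness of $|A|$, except for Del Pezzo threefolds, which are already an entry of the list. Every other entry is then read off by adjoining one variable to the graded ring of a smooth surface. The same argument covers the classical range. The theorem is stated at the end, in (3.$\infty$).

We make no assumption on the Picard number or on $\QQ$-factoriality. The latter matters: contrary to [{\bf F};\,(2.5)], the second reduction can have non-$\QQ$-factorial nodes. They allow one more type of special fiber in each of two fibrations of the list. We determine these fibers and show in (3.11) that they occur. For a $\QQ$-factorial second reduction our descriptions are those of \rf{F}.

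\section*{\S1. Preliminaries}

\no{1.1} We use the basic theorems of \rf{KMM}. Let $\ph:X\to W$ be a projective surjection of normal varieties with connected fibers, where $X$ is terminal. Numerical equivalence $\equiv$ is taken over $W$.

a) {\it Vanishing.} If $N$ is a $\QQ$-Cartier Weil divisor and $N-K$ is $\ph$-nef and $\ph$-big, then $R^i\ph_*\OO(N)=0$ for $i>0$. For $X$ smooth, the same holds for $N=K+\lceil\Delta\rceil$, where $\Delta$ is a $\ph$-nef and $\ph$-big $\QQ$-divisor whose fractional part has simple normal crossing support.

b) {\it Base point freeness.} If $N$ is a $\ph$-nef Cartier divisor and $aN-K$ is $\ph$-ample for some $a>0$, then $N$ is the pull-back of a line bundle, ample over $W$, by a morphism with connected fibers onto a normal variety. In particular, if $-K$ is $\ph$-ample and $N\equiv0$, then $N$ is trivial locally over $W$.

c) {\it Rationality and cone.} For $X$ projective and $A$ ample, the {\it nef value} $\inf\{t\mid K+tA\text{ is nef}\}$ is rational when it is positive. If $-K$ is $\ph$-ample, the cone $\overline{NE}(X/W)$ is spanned by finitely many curves, and its extremal rays can be contracted.

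Terminal threefold singularities are isolated and rational, hence Cohen--Macaulay.

\no{1.2} We also use the following classical facts (cf.\ [{\bf K};\,III.2, III.3], [{\bf D};\,Ch.\,8]). Let $S$ be a smooth surface, projective over an affine variety $T$, with $H^0(\OO_S)=\OO(T)$ and $-K_S$ ample. Fix $w\in T$ and shrink $T$ around it.

a) If $T$ is a point, $S$ is a Del Pezzo surface. An equality $-K_S=kB$ with $k\ge2$ forces $(S,k)=(\PP^2,3)$ or $(\PP^1\times\PP^1,2)$. For $K_S^2=3,2,1$, the anticanonical ring is that of a hypersurface of degree $3,4,6$ in $\PP^3$, $\PP(1,1,1,2)$, $\PP(1,1,2,3)$ respectively. For $K_S^2\ge4$ it has generators of degree one and relations of degree two.

b) If $T$ is a curve, $S$ is a conic bundle with reduced fibers. Its anticanonical ring is $\OO(T)[x_0,x_1,x_2]/(q)$ for a quadratic form $q$. If $-K_S$ is divisible by $2$, then $S=\PP^1\times T$.

c) If $T$ is a surface, it is smooth, and $S$ is $T$ or the blow-up of $w$. In the latter case the anticanonical ring is $\OO(T)[x_0,x_1]/(u_0x_0+u_1x_1)$, where $\mm_w=(u_0,u_1)$.

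\no{1.3} {\bf Lemma} (Artin, Lipman; cf.\ [{\bf L};\,(12.1)]). {\sl Let $Z$ be a scheme, projective over an affine variety $W$, with $H^1(\OO_Z)=0$. If the fiber $C$ over $w$ has dimension at most one, every ample line bundle $A$ on $Z$ is spanned along $C$.}

\Prf Second direct images of coherent sheaves vanish near $w$, so $H^1(\OO_C)=0$. By the exponential sequence, a line bundle on $C$ is determined by its degrees on the irreducible curves. At a general point of such a curve, a lift of a local coordinate defines a Cartier divisor of degree one on that curve. Thus $A_C$ is the bundle of a sum of such divisors. Moving the points shows that $A_C$ is spanned, and hence $H^1(A_C)=0$.

Each $\mm_w^nA/\mm_w^{n+1}A$ is a quotient of a sum of copies of $A_C$, so it has no $H^1$. By the theorem on formal functions, the sections of $A_C$ lift to $Z$. \qed

\no{1.4} {\bf Lemma.} {\sl Let $\ph:X\to W$ be as in (1.1), with $\dim X=3$ and $W$ affine (possibly a point). Suppose that $-K\equiv\tau A$, where $A$ is an ample line bundle and $\tau>1$. If $N$ is an effective nef $\QQ$-Cartier Weil divisor, then $|N|$ has no fixed component.}

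\Prf Suppose it has. Let $m$ be the largest multiplicity of a fixed component, and let $D$ be the reduced sum of the fixed components of multiplicity $m$.

(a) We begin with the usual multiplier sheaf construction of Kawamata and Shokurov (cf.\ \rf{Am}). Take a resolution $\pi:Y\to X$ with $\pi^*|N|=|P|+G$, where $|P|$ is free and $G$ is an effective $\QQ$-divisor. Write $K_Y=\pi^*K+E$, so $E\ge0$. We may assume that $E+G$ has simple normal crossing support. Put
$$\cJ=\pi_*\OO_Y\bigl(P+\lceil E+(1-\tfrac1m)G\rceil\bigr),\qquad \cQ=\OO_X(N)/\cJ .$$
Then $\cJ\subset\OO_X(N-D)$ with equality in codimension one, and $H^0(\cJ)=H^0(N)$. For $j\ge-1$ the divisor
$$P+E+(1-\tfrac1m)G+j\pi^*A-K_Y\equiv\tfrac1mP+\pi^*\bigl((1-\tfrac1m)N+(\tau+j)A\bigr)$$
is nef and big over both $X$ and $W$. By (1.1a), neither $\cJ(jA)$ nor $\OO(N+jA)$ has higher cohomology. Therefore
$$H^i(\cQ)=0\quad(i\ge0),\qquad H^i(\cQ(-A))=0\quad(i>0).$$

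(b) Let $\eta$ be the generic point of a component of $\ph(\Supp\cQ)$, and consider the Hilbert polynomial
$$h(j)=\sum_i(-1)^i\operatorname{length}H^i(\cQ(jA))_\eta .$$
Its degree is the dimension of the fiber of $\Supp\cQ$ over $\eta$, and its leading coefficient is positive. By (a), $h(0)=0$ and $h(-1)\ge0$, so the degree must be two. Hence $\eta$ is a closed point. After shrinking $W$, all of $\Supp\cQ$ lies over $\eta$, and
$$h(j)=aj^2+bj,\qquad a=\tfrac12A^2D>0,\qquad b\le a .$$

(c) For $n\gg0$, a general $H\in|nA|$ is a smooth surface, and $\Gamma=D\cap H$ is a complete curve on it. A general member of $|N|$ is $mD$ plus an effective divisor containing no component of $D$, so $N\Gamma\ge m\Gamma^2$. As $N\Gamma\ge0$ too, we have $N\Gamma\ge\frac12\Gamma^2$. The sheaf $\cQ|_H$ maps onto $\OO_\Gamma(N)$ with kernel of finite length. Since $K_H\equiv(n-\tau)A$ and $A\Gamma=2an$, we get
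$$bn-an^2=h(0)-h(-n)=\chi(\cQ|_H)\ge N\Gamma-\tfrac12\Gamma^2-\tfrac12K_H\Gamma\ge an(\tau-n).$$
Thus $b\ge\tau a>a$, contradicting (b). \qed

\section*{\S2. Second reduction}

\no{2.1} Call a threefold {\it admissible} if each singular point is analytically either $x^2+y^2+z^2+u^k=0$ with $k=2,3$, or $\CC^3/\pm1$. We call the latter a {\it half point}. These singularities are terminal, $2K$ is Cartier, and $K$ is Cartier away from the half points.

By Mori [{\bf Mo2};\,(3.3), (3.4)], a birational contraction of a $K$-negative extremal ray of a smooth projective threefold is of one of two kinds:

1) the blow-up of a smooth curve in a smooth threefold;

2) the contraction to a point of a divisor $E$ such that $(E,-E|_E)$ is $(\PP^2,\OO(1))$, $(\PP^2,\OO(2))$, or a normal quadric surface with $\OO(1)$.

\noindent In case 2) the image is admissible. This is a local statement near $E$ and does not require extremality. For instance, if $E$ is a smooth quadric, the theorem on formal functions identifies the tangent cone of the image point with the cone over $E$, so the point is a node.

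\no{2.2} {\bf Theorem.} {\sl Let $f:M\to X$ be a birational morphism from a smooth projective threefold to a normal projective one. If $-K_M$ is $f$-ample, then $X$ is admissible.}

\Prf We use induction on the relative Picard number, adapting an argument of Mori and Mukai \rf{MM} for Fano threefolds. Suppose that an extremal ray over $X$ gives a contraction $\rho:M\to M_1$ of the first kind, with center $C$ and exceptional divisor $E$. As $\rho^*(-K_{M_1})=-K_M+E$, the divisor $-K_{M_1}$ is positive on every curve other than $C$ that is contracted in $X$.

If $-K_{M_1}$ is ample over $X$, induction applies. Otherwise $C$ is contracted in $X$ and $K_{M_1}C\ge0$, because $\overline{NE}(M_1/X)=\rho_*\overline{NE}(M/X)$ is spanned by finitely many curves. Then $-K_M|_E$ and $-E|_E=(-K_M+\rho^*K_{M_1})|_E$ are both ample, with sum $-K_E$. So $E$ is a ruled Del Pezzo surface with no $(-1)$-curve. That is, $E=\PP^1\times\PP^1$ and $-E|_E=\OO(1,1)$.

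We may thus assume that each extremal ray over $X$ is spanned by a curve in one of finitely many divisors $E_i$, each as in (2.1;\,2) and mapped by $f$ to a point. Distinct $E_i,E_j$ are disjoint, as in the first step of [{\bf F};\,(2.4)]. Indeed $E_j|_{E_i}$ is effective on a plane or a quadric, hence nef, whereas $E_j$ is negative on any curve in $E_i\cap E_j$. It follows that $\sum E_i$ is negative on all the rays, so it contains every $f$-exceptional curve. Hence $f$ contracts just the disjoint divisors $E_i$, and (2.1) applies. \qed

\no{2.3} Let $(M,L)$ be a smooth polarized threefold with $K_M+L$ nef and big. By (1.1b), $K_M+L=f^*A$ for a birational morphism $f:M\to M''$ and an ample line bundle $A$. The pair $(M'',A)$ is the {\it second reduction}. It is admissible by (2.2).

For $t<1$ we have $K_M+tL=(1-t)\bigl(K_M+\frac t{1-t}f^*A\bigr)$. Since $M''$ is terminal,
$$\kappa(K_M+tL)=\kappa\bigl(K_{M''}+\tfrac t{1-t}A\bigr).$$
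Put $\sigma=-\ke(M'',A)$. Then $\ke(M,L)<-\frac12$ if and only if $\sigma>1$. In that case $\ke(M,L)=-\sigma/(1+\sigma)$, and the two pairs have the same $\ak$ (cf.\ [{\bf F};\,(2.7)]).

\section*{\S3. The structure of the reductions}

\no{3.1} Let $(X,A)$ be an admissible polarized threefold with nef value $\tau>1$, and let $\ph:X\to W$ be the morphism defined by $K+\tau A$ as in (1.1b). From here through (3.7) we assume $2\tau\in\ZZ$. The other values are reduced to these in (3.8).

We describe $\ph$ locally, using only that $A$ is $\ph$-ample. Fix $w\in W$ whose reduced fiber $F$ has positive dimension, and replace $W$ by an affine neighborhood of $w$, to be shrunk as needed. Set
$$p=1,\ B=A\quad\text{if }\tau\in\ZZ;\qquad p=2,\ B=K+(\tau+\tfrac12)A\quad\text{otherwise.}$$
Then $A\sim pB$ by (1.1b), since $2K$ is Cartier. The number $k=p(\tau-1)$ is a positive integer, odd when $p=2$, and $-K\equiv(k+p)B$. By (1.1a),
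$$H^i(X,mB)=0\qquad\text{for }i>0,\ m>-k-p. \eqno(1)$$
If $\ph$ is birational, this holds for $m=-k-p$ as well.

\no{3.2} {\bf Proposition.} {\sl Either $(X,A)$ is a Del Pezzo threefold, that is, $W$ is a point and $K\sim-2A$, or $|A|$ has no base point on $F$.}

\Prf By (1.3), freeness follows if we find a subscheme $Z$ containing the base locus of $|A|$ such that
$$\dim(Z\cap F)\le1,\qquad H^1(\OO_Z)=0,\qquad H^0(X,A)\to H^0(Z,A)\text{ is onto.}$$

Suppose $\dim W>0$. A general fiber is a point, $\PP^1$ or a smooth Del Pezzo surface, so $|A|\ne\emptyset$. Take $Z\in|A|$ general. By (1.4), it contains no two-dimensional component of $F$. The other two conditions follow from $H^1(\OO_X)=H^2(-A)=0$.

Suppose $W$ is a point, and put $d=A^3$. By Riemann--Roch and (1),
$$\chi(jA)=\tfrac d6j^3+\tfrac{\tau d}4j^2+cj+1,$$
where $c$ is determined by $\chi(-A)=0$. Vanishing and duality give
$$h^0(A)=2+\tfrac12\tau d,\qquad h^0(K+2A)=-\chi(-2A)=1+\tfrac12(2-\tau)d .$$
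If $\tau=2$, the second formula shows $K+2A\sim0$. Otherwise put $N=A$ if $\tau>2$, and $N=B=K+2A$ if $\tau=\frac32$. Then $|N|\neq\emptyset$, and by (1.4) it has two members with no common component. Let $Z$ be their intersection. It contains the base locus of $|A|$, as $A$ is a multiple of $N$. In the exact sequence
$$0\to\OO(-2N)\to\OO(-N)^{\oplus2}\to\OO_X\to\OO_Z\to0,$$
the first three sheaves and their twists by $A$ have no higher cohomology, by (1). This gives the remaining conditions. \qed

\no{3.3} Leave the Del Pezzo threefolds aside. A general $S\in|A|$ is then a smooth surface in the smooth locus of $X$. Let $y\in H^0(pB)$ be its equation. By (1) the sequence
$$0\to H^0(X,(m-p)B)\overset{y}\longrightarrow H^0(X,mB)\to H^0(S,mB)\to0\eqno(2)$$
is exact for $m\ge0$, and for $m=-1$ too if $\ph$ is birational. The case $m=0$ shows that (1.2) applies to $S\to T=\ph(S)$. Moreover $-K_S\sim kB_S$, by adjunction and (1.1b).

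Suppose that $\ph$ is not birational. Then $T=W$, and $H^0(X,mB)=0$ for $m<0$. So the ring $R=\bigoplus_{m\ge0}H^0(X,mB)$ satisfies
$$X=\Proj R,\qquad R/yR=R_S:=\bigoplus_{m\ge0}H^0(S,mB).$$
Since $y$ is not a zero divisor, induction on the degree gives the familiar hyperplane section principle (cf.\ \rf{Mo1}): {\sl $R$ is generated by $y$ and lifts of the generators of $R_S$, and its relations are generated by lifts of the relations of $R_S$.}

We need one remark when $p=2$. At a point of $X$ where all generators of odd degree vanish, $B$ is not Cartier, since otherwise its large odd multiples would be free there. So this is a half point, and {\sl the cone $\Spec R$ is smooth over it}. Indeed, the cone is locally the product of $\CC^*$ and the double cover $\Spec(\OO\oplus\OO(K))\simeq\CC^3$.

\no{3.4} The case $\dim W=0$. We apply (3.3) to (1.2a).

If $k=3$, then $R=\CC[x_0,x_1,x_2,y]$. So $(X,A)$ is $(\PP^3,\OO(1))$ with $\tau=4$, or $(\PP(1,1,1,2),\OO(2))$ with $\tau=\frac52$. The latter is the cone over the Veronese surface.

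If $k=2$, then $p=1$, $\tau=3$, and $X$ is a quadric $Q\subset\PP^4$ with $A=\OO(1)$.

If $k=1$, then $p=2$ and $\tau=\frac32$, as $\tau=2$ was left aside. Suppose first that $K_S^2\ge4$. The relations of $R$ have the form $q_i(x)=c_iy$ with $c_i\in\CC$. If all $c_i$ vanish, the open set $y\ne0$ is the affine cone over $(S,-2K_S)$. Blowing up its vertex gives a copy of $S$ with normal bundle $2K_S$. By adjunction its discrepancy is $-\frac12$, which is impossible. Thus some $c_i\ne0$, so $R$ is generated in degree one and $B$ is Cartier. The case $\tau=3$, applied to $(X,B)$, gives $(X,A)=(Q,\OO(2))$.

For $K_S^2=3,2,1$ we obtain the hypersurfaces
$$X_3\subset\PP(1,1,1,1,2),\qquad X_4\subset\PP(1,1,1,2,2),\qquad X_6\subset\PP(1,1,2,2,3),$$
with $A=\OO(2)$ and $A^3=12,8,4$.

{\it Remark.} Fujita's models of these three threefolds can be read from the equations. Write $x_i,y_i,z$ for the variables of weights $1,2,3$, and use the smoothness of the cone in (3.3).

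The equation of $X_3$ is $l(x)y+c(x)=0$ with $l\ne0$, and there is one half point. After it is blown up, projection to the $x_i$ is the blow-up of $\PP^3$ along the plane cubic $l=c=0$. This is [{\bf F};\,(3.8.0.1.0)].

For $X_4$ and $X_6$, setting the odd variables to zero leaves a binary form in $y_0,y_1$ with simple roots. These give two and three half points respectively. The blow-up of $\PP(1^{n+1},2,2)$ along the line $x=0$ is $P_n=\PP_{\PP^n}(\OO(2)\oplus\OO\oplus\OO)$; let $H$ be its tautological class and $\Delta$ the exceptional divisor. The proper transform of $X_4$ in $P_2$ belongs to $|2H|$, as in [{\bf F};\,(3.8.0.2)]. The equation of $X_6$ can be written $z^2=g(x,y)$. It defines the double cover of $P_1$ branched along $\Delta$ and the member $g=0$ of $|3H|$. Blowing up the three curves in which these meet gives [{\bf F};\,(3.8.0.3)].

\no{3.5} The case $\dim W=1$. We apply (3.3) to (1.2b). Here $k$ divides $2$.

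If $k=2$, then $\tau=3$ and $X=\PP^2\times W$, so $(X,A)$ is a {\it scroll over a curve}. If $k=p=1$, then $\tau=2$ and $X$ is a family of quadrics in $\PP^3\times W$, a {\it hyperquadric fibration}.

If $k=1$ and $p=2$, then $\tau=\frac32$ and
$$X=\{q(x_0,x_1,x_2)=gy\}\subset\PP(1,1,1,2)\times W,\qquad g\in\OO(W).$$
Where $g\neq0$, the fiber is $(\PP^2,\OO(2))$. If $g(w)=0$, smoothness of the cone over $x=0$ says that $g$ is a local coordinate at $w$. Thus $\ph$ is a {\it Veronese fibration}.

The equation also gives the singular fibers. After adding a quadratic form in $x$ to $y$, we may assume that $q$ has constant coefficients. Its rank is $3$ or $2$ by (1.2b). In rank $3$, the fiber is the cone over a rational normal quartic. Its vertex is a half point and is the only singular point of $X$ on it. Blowing up the vertex gives the blow-up of $\PP^2\times W$ along the conic $q=g=0$. In rank $2$ the equation is $x_0x_1=gy$. The fiber consists of two quadric cones, which fail to be $\QQ$-Cartier at a node of $X$.

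\no{3.6} The case $\dim W=2$.

A general fiber $C\simeq\PP^1$ has $\tau AC=2$, so $\tau=2$ and $k=p=1$. By (3.3) and (1.2c), $W$ is smooth, and $X$ is $\PP^1\times W$ or
$$\{u_0x_0+u_1x_1=gy\}\subset\PP^2\times W,\qquad g\in\OO(W).$$
If $g(w)\ne0$, this is again $\PP^1\times W$. Otherwise $g\in(u_0,u_1)$, and a change of the $x_i$ makes $g=0$. Then $F$ is a plane, which fails to be $\QQ$-Cartier at a node of $X$.

So $(X,A)=(\PP(\mathcal E),\OO(1))$, where $\mathcal E=\ph_*A$ is locally $\OO^{\oplus2}$ or $\OO\oplus\mm_w$. We call this a {\it scroll over a surface}. If $X$ is $\QQ$-factorial, $\mathcal E$ is a vector bundle.

\no{3.7} The case $\dim W=3$.

We show that {\sl $\tau=1+1/p$, and $\ph$ is the blow-up of a smooth point with weights $(1,1,p)$.} For extremal contractions of $\QQ$-factorial varieties this is proved in \rf{AT}; the recursion in (b) is taken from there.

(a) Every section of $-B$ vanishes on $F$. By (2) with $m=-1$, the bundle $-B_S$ is therefore not spanned, so $S$ is not affine. By (1.2c), $S\to T$ contracts a single $(-1)$-curve $\ell=S\cap F$. As $S$ is general in a free ample system, $F$ is an irreducible surface. From $1=-K_S\ell=kB\ell$ we get $k=1$ and $-B_S\sim\ell$.

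By (2), the equation of $\ell$ lifts to $\theta\in H^0(X,-B)$. Its divisor is $F+G$ with $G\cap S=\emptyset$, so $G\cap F$ is finite. A multiple of $F+G$ is Cartier, hence is a Cohen--Macaulay surface. Removing a point cannot locally disconnect such a surface \rf{H}. So $G\cap F=\emptyset$, and after shrinking $W$ we have $G=0$.

(b) Put $I_m=H^0(X,-mF)=\theta^mH^0(X,mB)$. Then $I_1=\mm_w$, and $I_m=\OO(W)$ for $m\le0$. Let $u_0,u_1\in\mm_w$ lift generators of the ideal of $w$ in $T$, and put $u_2=\theta^py$. Now (2) reads
$$I_m=(u_0,u_1)^m+u_2I_{m-p}\qquad(m\ge1).$$
For $m=1$ this shows that $W$ is smooth at $w$, with coordinates $u_0,u_1,u_2$. By induction, $I_m$ is generated by the monomials of weight at least $m$ for the weights $(1,1,p)$. Since $X=\Proj\bigoplus_{m\ge0} I_m$, the assertion follows. Thus $F$ is a plane if $p=1$, and a quadric cone with a half point at its vertex if $p=2$. These are the contractions [{\bf F};\,(3.6.3), (3.8.3)].

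(c) Return to the global situation, and let $E$ be the sum of the exceptional divisors. Then $W$ is admissible, and $A+pE=\ph^*A_W$ for a line bundle $A_W$. For $H$ ample on $W$ and $\varepsilon>0$ small, $A-\varepsilon\ph^*H+pE$ is positive on all curves not contained in $E$. So $A_W-\varepsilon H$ is nef, and $A_W$ is ample. Finally,
$$K+tA=\ph^*(K_W+tA_W)+p(\tau-t)E .$$
Hence $\kappa(K+tA)=\kappa(K_W+tA_W)$ for $t\le\tau$. Also $K_W+\tau A_W$ is ample, so $(W,A_W)$ has nef value less than $\tau$.

\no{3.8} The case $2\tau\notin\ZZ$.

Write $2\tau=s/r$ in lowest terms, with $r\ge2$, and choose integers $a,b$ with $as+br=1$. The Cartier divisor $U=-2aK+bA$ satisfies $A\equiv rU$ and $-K\equiv\frac s2U$ over $W$. The preceding cases apply to $U$. As $s/2=r\tau>2$, they give $s=5$, $6$ or $8$. Since $r$ is prime to $s$ and $2\le r<s/2$, only $(s,r)=(8,3)$ and $(5,2)$ remain. So $(X,A)$ is $(\PP^3,\OO(3))$ with $\tau=\frac43$, or $(\PP(1,1,1,2),\OO(4))$ with $\tau=\frac54$.

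\no{3.9} {\it Conclusion of the argument.} Start from any admissible polarized threefold $(X,A)$. While the nef value $\tau$ exceeds $1$ and $\ph$ is birational, replace $(X,A)$ by $(W,A_W)$. At such a step $K+\tau A$ is big, so $-\ke<\tau$. By (3.7c), the step preserves $\ke$ and $\ak$ and lowers the nef value. There are therefore at most two steps: one with $\tau=2$, $p=1$, and then one with $\tau=\frac32$, $p=2$.

At the end there are two possibilities. Either $K+A$ is nef, and $\ke\ge-1$. Or $\tau>1$ and $\dim W<3$; then $\ke=-\tau$, $\ak=\dim W$, and the pair is one of those found above. They are tabulated in (3.$\infty$).

Apply this to a smooth polarized threefold $(M,L)$. It has no half point, so only a step with $p=1$ can occur. The result is a smooth pair $(M',L')$, the {\it first reduction}. If $\ke<-1$, it is in the table. Otherwise $K_{M'}+L'$ is nef. If it is not big, then $\ke=-1$, and by (1.1b) it is the pull-back of an ample line bundle on a variety of dimension $\ak\le2$.

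If $K_{M'}+L'$ is big, then $\ke>-1$, and we form the second reduction of $(M',L')$. When $\ke(M,L)<-\frac12$, it has Kodaira energy less than $-1$ by (2.3). The same procedure then takes it to a pair in the table, and $\ke(M,L)=-\tau/(1+\tau)$.

\no{3.10} {\it Existence.} Apart from the weighted ones, every row of the table is realized by a smooth Fano threefold $X$. Use $\PP^3$, a quadric or a cubic; for the fibrations use $\PP^2\times\PP^1$ or $(\PP^1)^3$, with $A$ of large degree on the base. Then $(X,A)$ is also the second reduction of $(X,A-K)$. The same threefolds give the three cases with $\ke=-1$.

For the weighted rows, take $\PP(1,1,1,2)$ or the hypersurface with equation
$$x_0y+x_1^3+x_2^3+x_3^3,\qquad \textstyle\sum x_i^4+y_0^2+y_1^2,\qquad\text{or}\qquad x_0^6+x_1^6+y_0^3+y_1^3+z^2 .$$
Their only singularities are half points. Let $f:M\to X$ blow these up, with exceptional divisor $E$. The monomials of degree three span the $f$-ample bundle $3f^*B-\frac12E$. Hence $L=f^*A-K_M=nf^*B-\frac12E$, where $n=5$, $7$ or $9$, is ample. The second reduction of $(M,L)$ is $(X,A)$.

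\no{3.11} {\it Remark.} The nodal fibers in (3.6) and (3.5) occur on second reductions. Take
$$X=\{u_0x_0+u_1x_1=0\}\subset\PP^2_u\times\PP^2_x,\qquad A=\OO(2,1),$$
and let $f:M\to X$ blow up the node, with exceptional divisor $E$. Then $L=f^*A-K_M=f^*\OO(4,3)-E$ is ample, since $\OO(1,1)$ is very ample. As $K_X+2A=\OO(2,0)$, we have $\ke(M,L)=-\frac23$ and $\ak=2$. But $X$ has an isolated singularity, so it is not a $\PP^1$-bundle, and no contraction (3.7) can change this. The word ``scroll'' must therefore be read as in (3.6).

Similarly, take $X=\{t_0x_0x_1=t_1y\}\subset\PP^1\times\PP(1,1,1,2)$ and $A=\OO(1,2)$. Blow up the node and the half point, with exceptional divisors $E_1$ and $E_2$. Then
$$L=f^*A-K_M=\bigl(f^*\OO(1,2)-E_1\bigr)+\bigl(f^*\OO(0,1)-\tfrac12E_2\bigr)+f^*A$$
is ample, because the sum of the first two terms is spanned and $f$-ample. The second reduction $X$ is a Veronese fibration with a reducible fiber. In both examples two extremal rays of $M$ share the exceptional divisor $\PP^1\times\PP^1$, a possibility not covered by [{\bf F};\,(2.4)].

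\no{3.$\infty$} {\it Summary.} By (3.9) and (3.10) we have proved the following.

{\bf Theorem} (Fujita). {\sl A smooth polarized threefold $(M,L)$ with $\ke=\ke(M,L)<-\frac12$ is of one of the following types.

1) $\ke<-1$, and the first reduction $(M',L')$ is a smooth pair in the table, with $\ke=-\tau$. If $\ke\le-2$, then $M=M'$.

2) $\ke=-1$. According as $\ak=0$, $1$ or $2$, the pair $(M',L')$ is a Fano threefold with $L'=-K_{M'}$, a Del Pezzo fibration over a curve, or a conic fibration over a surface.

3) $-1<\ke<-\frac12$, and contractions (3.7) take the second reduction to an admissible pair in the table, with $\ke=-\tau/(1+\tau)$. Those with weights $(1,1,1)$ are needed only if $\ke>-\frac23$, and those with weights $(1,1,2)$ only if $\ke>-\frac35$.

All the listed cases occur.}

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l|c|c}
$\tau$&$\ak$&$(X,A)$&$\ke$ in 1)&$\ke$ in 3)\\ \hline
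$4$&0&$(\PP^3,\OO(1))$&$-4$&$-4/5$\\ \hline
$3$&0&$(Q,\OO(1))$, $Q\subset\PP^4$ a quadric&$-3$&$-3/4$\\
$3$&1&scroll over a curve, (3.5)&$-3$&$-3/4$\\ \hline
$5/2$&0&$(\PP(1,1,1,2),\OO(2))$&none&$-5/7$\\ \hline
$2$&0&Del Pezzo threefold&$-2$&$-2/3$\\
$2$&1&hyperquadric fibration over a curve, (3.5)&$-2$&$-2/3$\\
$2$&2&scroll over a surface, (3.6)&$-2$&$-2/3$\\ \hline
$3/2$&0&$(Q,\OO(2))$&$-3/2$&$-3/5$\\
$3/2$&0&$X_3$, $X_4$ or $X_6$ with $\OO(2)$, (3.4)&none&$-3/5$\\
$3/2$&1&Veronese fibration, (3.5)&$-3/2$&$-3/5$\\ \hline
$4/3$&0&$(\PP^3,\OO(3))$&$-4/3$&$-4/7$\\ \hline
$5/4$&0&$(\PP(1,1,1,2),\OO(4))$&none&$-5/9$
\end{tabular}
\end{center}

\end{document}
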